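\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\er}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A Lipschitz Miljutin theorem for compacta of weight $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Miljutin's theorem, all non-scattered metrizable compacta have isomorphic Banach spaces of continuous functions. At weight $\omega_1$ the linear statement is false, already for Eberlein compacta.

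We prove in ZFC that it becomes true for Lipschitz isomorphisms. If $K$ is a non-scattered Eberlein, or even Gul'ko, compact space of weight $\omega_1$, then $C(K)$ is Lipschitz isomorphic to $C[0,1]\oplus c_0(\omega_1)$. The same holds for $K=2^{\omega_1}$. For an arbitrary compact space $K$ of weight $\omega_1$, the space $C(K)$ is a Lipschitz direct factor of $C[0,1]\oplus c_0(\omega_1)$ if and only if it embeds coarsely into some $c_0(\Gamma)$.
\end{abstract}

\maketitle

\section{Introduction}

Miljutin's theorem says that $C(K)$ is isomorphic to $C[0,1]$ for every non-scattered metrizable compact space $K$. For nonmetrizable compacta the space $C(K)$ remembers much more. Marciszewski, Plebanek and Zakrzewski \cite{MPZ} studied the chain of classes
\[\omega\text{-Corson}\ \subset\ \text{NY}\ \subset\ \text{Eberlein}\ \subset\ \text{Corson}\]
and asked which of them are preserved by isomorphisms of the spaces $C(K)$. The class of Eberlein compacta is preserved, and so are the classes of uniform Eberlein and Gul'ko compacta. Koszmider \cite{Ko} showed that $C(K)$ need not be isomorphic to any $C(L)$ with $L$ zero-dimensional; for the corresponding question about Eberlein compacta see \cite{AA}. Altogether, there are $2^{\omega_1}$ isomorphism types of $C(K)$ for $K$ of weight $\omega_1$, see \cite{KKM}.

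It is natural to ask how much of this diversity is seen by the metric of $C(K)$. Aharoni and Lindenstrauss \cite{AL} found a space $C(K)$ that is Lipschitz isomorphic, but not isomorphic, to $c_0(\mathfrak c)$. Deville, Godefroy and Zizler \cite{DGZ} proved that $C(K)$ is Lipschitz isomorphic to some $c_0(\Gamma)$ whenever $K$ is scattered of finite height; see also \cite{GKL} and \cite{BM}. These results come from splitting finitely many exact sequences by Lipschitz sections. Separable Banach spaces that are Lipschitz isomorphic but not isomorphic were found recently \cite{OA}.

We show that, for non-scattered Eberlein compacta of weight $\omega_1$, the metric sees nothing except the weight. Throughout the paper
\[Z=C[0,1]\oplus c_0(\omega_1),\]
and $X\sim Y$ means that there is a bi-Lipschitz bijection between $X$ and $Y$.

\begin{thm}\label{main}
Let $K$ be a non-scattered Gul'ko (in particular, Eberlein) compact space of weight $\omega_1$, or let $K$ be one of the cubes $2^{\omega_1}$, $[0,1]^{\omega_1}$. Then $C(K)\sim Z$.
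\end{thm}

\begin{thm}\label{general}
For a compact space $K$ of weight at most $\omega_1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $C(K)\oplus Z\sim Z$;
\item $C(K)$ embeds coarsely into $c_0(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
\end{thm}

Theorem \ref{main} fails for scattered compacta, for arbitrary compacta of weight $\omega_1$, and for Eberlein compacta of any weight $\kappa\ge\aleph_\omega$, see Remark \ref{limits}. The paper is organized as follows.

\begin{enumerate}[(A)]
\item In section \ref{triv} we show that certain Lipschitz maps become trivial bundles after multiplication by the Urysohn space $\U$. The model for this is Toru\'nczyk's factor theorem \cite{Tor}.
\item In section \ref{ury} we show that $\U\sim C[0,1]$, so the extra factor can be taken to be a Banach space.
\item Section \ref{cube} contains the central step, $C(2^{\omega_1})\oplus Z\sim Z$. We present $C(2^{\omega_1})$, multiplied by the positive cone of $c_0(\omega_1)$, as a bundle over that cone. The bundle has compact fibres and is induced from a separable one.
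\item In sections \ref{ext} and \ref{gulko} we construct Lipschitz extension operators and deduce both theorems. Section \ref{final} collects some consequences.
\end{enumerate}

Theorem \ref{urysohn} and Proposition \ref{vasak} serve here as tools. We prove them in full, but the results we put forward as new are Theorems \ref{main} and \ref{general}.

\section{Preliminaries}

\subsection{Terminology and notation}
Banach spaces are real, $X\cong Y$ denotes linear isomorphism, and $a_+=\max(a,0)$. Finite products of metric spaces carry the sum metric. The positive cone of $c_0(\omega_1)$ is denoted by $\cH$, and $A(\kappa)$ is the one-point compactification of a discrete space of size $\kappa$. We fix distinct points $r_\gamma\in2^\omega$, $\gamma<\omega_1$.

A compact space $K$ is \emph{Gul'ko} if $C(K)$ is weakly countably determined. Every Eberlein compact space is Gul'ko, and every Gul'ko compact space is Corson. For the other classes of compacta we refer to \cite{MPZ}. We use Miljutin's theorem and the isomorphism $C([0,1]^{\omega_1})\cong C(2^{\omega_1})$, see \cite{Pe}.

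A function $f$ on a metric space is \emph{Kat\v etov} if
\[|f(b)-f(c)|\le d(b,c)\le f(b)+f(c)\quad\text{for all }b,c.\]
The Urysohn space $\U$ is the unique complete separable metric space in which every Kat\v etov function on a finite subset is the distance from some point. It is enough to know that such functions are realized with arbitrarily small error, see \cite{Me}.

\subsection{A family of finite sets}\label{rho}
Todor\v cevi\'c \cite{To} constructed a function $\varrho(\alpha,\beta)\in\omega$, $\alpha\le\beta<\omega_1$, with $\varrho(\beta,\beta)=0$, such that the sets
\[F_n(\beta)=\{\alpha\le\beta:\varrho(\alpha,\beta)\le n\}\]
are finite and $F_n(\gamma)=F_n(\beta)\cap[0,\gamma]$ whenever $\gamma\in F_n(\beta)$. It follows that, for $n\le m$, the set $F_n(\beta)\cap F_m(\beta')$ is an initial segment of $F_n(\beta)$.

Let $\cL$ consist of $\emptyset$ and all the sets $F_n(\beta)$. Considering a member with the least $n$, we see that \emph{the intersection of any nonempty subfamily of $\cL$ belongs to $\cL$ and equals the intersection of two members of that subfamily}. In particular, every finite $A\subseteq\omega_1$ is contained in a least set $\cl A\in\cL$.

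\subsection{Two absorption lemmas}
A Banach space $X$ is a \emph{factor} of $Y$ if $Y\sim X\oplus X'$ for some Banach space $X'$. The first lemma is Pe\l czy\'nski's decomposition method.

\begin{lem}\label{decomp}
If $X$ is a factor of $Z$, then $X\oplus Z\sim Z$. If, moreover, $C[0,1]$ and $c_0(\omega_1)$ are factors of $X$, then $X\sim Z$.
\end{lem}

\begin{proof}
A Lipschitz isomorphism fixing $0$ can be applied coordinatewise in $c_0$-sums. Since $Z\cong c_0(Z)$, we get
\[Z\sim c_0(X\oplus X')\cong X\oplus c_0(X\oplus X')\sim X\oplus Z.\]
The spaces $C[0,1]$ and $c_0(\omega_1)$ are isomorphic to their squares. So, if they are factors of $X$, then $X\sim X\oplus C[0,1]$ and $X\sim X\oplus c_0(\omega_1)$. Hence $X\sim X\oplus Z$.
\end{proof}

The next proof uses a discrete version of Pitman's transform \cite{Pi}.

\begin{lem}\label{cone}
$\cH\times c_0(\omega_1)\sim c_0(\omega_1)$.
\end{lem}

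\begin{proof}
For $(a,x)\in\er\times c_0$ put $m_0=a$ and
\[m_n=\max(m_{n-1},x_n),\qquad y_n=m_{n-1}+m_n-x_n\qquad(n\ge1).\]
Then $m_n$ increases to some $\lambda\ge0$, $y_n\to2\lambda$, and $m_{n-1}=\min(m_n,y_n)$. Hence $m_n=\min(\lambda,\inf_{k>n}y_k)$. Conversely, for any $y$ converging to $2\lambda\ge0$, this formula and $x_n=m_{n-1}+m_n-y_n$ define a preimage of $y$. Both maps are Lipschitz and fix $0$. Thus $c_0\cong\er\times c_0\sim[0,\infty)\times c_0$, and we take the $c_0$-sum of $\omega_1$ copies of this map.
\end{proof}

\section{Trivializing maps by the Urysohn space}\label{triv}

\begin{dfn}
A $1$-Lipschitz map $p:W\to\Lambda$ between nonempty complete separable metric spaces is \emph{hyperconvex} if there are $L\ge1$ and a symmetric function $q:W^2\to[0,\infty)$, vanishing on the diagonal, such that
\begin{enumerate}[(H1)]
\item $q(a,c)\le d_W(a,b)+q(b,c)$ and $d_W(a,b)\le L\big(q(a,b)+d_\Lambda(pa,pb)\big)$;
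\item whenever finitely many $a_k\in W$, $r_k\ge0$ and a point $\lambda\in\Lambda$ satisfy $q(a_k,a_l)\le r_k+r_l$ and $d_\Lambda(\lambda,pa_k)\le r_k$ for all $k,l$, there is $a\in p^{-1}(\lambda)$ with $q(a,a_k)\le r_k$ for all $k$.
\end{enumerate}
\end{dfn}

\begin{prp}\label{bundle}
Let $p:W\to\Lambda$ be hyperconvex, and let $\lambda:B\to\Lambda$ be a Lipschitz map on any metric space. Then
\[\{(b,a)\in B\times W:\lambda(b)=p(a)\}\times\U\sim B\times\U.\]
\end{prp}

\begin{proof}
It suffices to find a bi-Lipschitz bijection $W\times\U\to\Lambda\times\U$ commuting with the maps onto $\Lambda$. The identity of $\Lambda$ is hyperconvex with $q=d_\Lambda$, so the situation is symmetric, and we go back and forth.

At each stage we have a finite metric space $(S,d)$. Each $c\in S$ is assigned $\lambda_c\in\Lambda$ and, on each of the two sides, a point $(a_c,u_c)$ lying over $\lambda_c$. On each side we require
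\begin{equation}\label{bf}
\max\{q(a_b,a_c),d_\Lambda(\lambda_b,\lambda_c),d_\U(u_b,u_c)\}\le d(b,c)\le D(b,c),
\end{equation}
where $D=d_W+(2L+1)d_\U$. We start with a one-point space.

Let $x$ be a new point on one side, lying over $\lambda$. Put
\[f(c)=\min_{b\in S}\big(D(x,b)+d(b,c)\big).\]
This is a positive Kat\v etov function, and setting $d(x,\cdot)=f$ preserves \eqref{bf} on that side. On the other side, (H2) gives $a$ over $\lambda$ with $q(a,a_c)\le f(c)$ for all $c$. There is also $u\in\U$ with
\[d_\U(u,u_c)=\min_{b\in S}\big(f(b)+d_\U(u_b,u_c)\big)\le f(c)\qquad(c\in S).\]
If $b$ attains this minimum, then $d_W(a,a_b)\le2Lf(b)$ yields
\[D\big((a,u),c\big)\ge D(b,c)+f(b)\ge d(b,c)+f(b)\ge f(c).\]
So $(a,u)$ is a partner for $x$.

By (H1) and \eqref{bf}, $d\le D\le(4L+1)d$ on both sides. Exhausting countable dense sets and passing to completions, we get the required map.
\end{proof}

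Three hyperconvex maps will be needed. The first one is $C[0,1]\to\{0\}$ with $q=d_W$; for (H2) take $a=\min_k(a_k+r_k)$. Therefore
\begin{equation}\label{absorb}
C[0,1]\times\U\sim\U.
\end{equation}

\begin{lem}\label{graphs}
Let $\Lambda$ be the space of nonempty compact subsets of $c_0$. Let $W$ be the space of graphs of $1$-Lipschitz functions $g:M\to\er$, $M\in\Lambda$. Equip both with the Hausdorff metric. Then the map $(M,g)\mapsto M$ is hyperconvex.
\end{lem}

\begin{proof}
For $a=(M,g)$ and $a'=(M',g')$ put
\[q(a,a')=\max_{x\in M,\,x'\in M'}\big(|g(x)-g'(x')|-\|x-x'\|\big)_+.\]
Then (H1) holds with $L=2$. In (H2), given $a_k=(M_k,g_k)$ and $M$, define on $M$
\[g(x)=\min_k\min_{x'\in M_k}\big(g_k(x')+\|x-x'\|+r_k\big).\qedhere\]
\end{proof}

Let $\cG$ be the set of increasing functions $\psi$ on $[0,\infty)$ such that $\psi(0)=0$, all difference quotients of $\psi$ lie in $[1/2,2]$, and $\psi(t)-t\to0$ as $t\to\infty$. With the supremum metric, $\cG$ is complete and separable, and $\psi\mapsto\psi^{-1}$ is a $2$-Lipschitz involution of $\cG$.

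\begin{lem}\label{scales}
Let $\Lambda$ be the space of nonempty compact subsets of the cone $\{(t,s):0\le s\le2t\}$, with the Hausdorff metric given by the norm $2|t|+|s|$. Let
\[W=\{(P,\psi)\in\Lambda\times\cG:\psi(t)\ge s\text{ for all }(t,s)\in P\}.\]
Then the projection $W\to\Lambda$ is hyperconvex.
\end{lem}

\begin{proof}
Let $q$ be the distance between the second coordinates. In (H2) we are given $(P_k,\psi_k)$, $r_k$ and $P$. Take $\psi_0\in\cG$ equal to $2t$ on an interval so long that $(P,\psi_0)\in W$. Put $\psi^*=\min_k(\psi_k+r_k)$ and $\psi_*=\max_k(\psi_k-r_k)$. Then $\psi_*\le\psi^*$, and $\psi^*(t)\ge s$ for $(t,s)\in P$. The function $\psi=\max(\psi_*,\min(\psi_0,\psi^*))$ belongs to $\cG$ and is as required.
\end{proof}

\section{The Urysohn space and $C[0,1]$}\label{ury}

\begin{thm}\label{urysohn}
$\U\sim C[0,1]$.
\end{thm}

We build a countable metric space together with a family of $1$-Lipschitz functions on it. Points of two kinds are added. \emph{Free} points make the completion isometric to $\U$, while \emph{tied} points make it a linear space. The difficulty is to ensure that the functions recover the metric up to a fixed constant. Fix $\eps=10^{-8}$ and $C=4/\eps^2$.

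\subsection{Systems}
Consider a finite metric space $M=\{p_0,\dots,p_n\}$ in which every $p_j$, $j\ge1$, is declared free or tied. Write $M_j=\{p_0,\dots,p_j\}$, and call $p_i$ \emph{older} than $p_j$ if $i<j$. For $j\ge1$ and $t:M\to\er$ put
\[\delta_j=d(p_j,M_{j-1}),\qquad \hat t(p_j)=\min_{c\in M_{j-1}}\big(t(c)+d(c,p_j)\big).\]
A \emph{system} is such a space together with a compact set $\Omega$ of $1$-Lipschitz functions on $M$ satisfying the following.
\begin{enumerate}[($\Omega$1)]
\item $\theta\Omega\subseteq\Omega$ for $|\theta|\le1$.
\item If $x$ is tied and $c$ is older than $x$, then there is $b$ older than $x$ such that $d(x,c)=d(x,b)+d(b,c)$ and $|t(x)-t(b)|\le\eps d(x,b)$ for all $t\in\Omega$.
\item For every $j$ there is $u_j\in\Omega$ vanishing on $M_j$ such that $u_j(w)=\hat u_j(w)$ for all free $w\notin M_j$.
\end{enumerate}

Given $i\le n$ and $\vf:M\to\er$, we say that $t\in\Omega$ is \emph{$(i,\vf)$-regular} if
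\begin{enumerate}[(R1)]
\item $t(p_i)\ge\vf(p_i)$ and, when $i\ge1$, also $\hat t(p_i)\ge\vf(p_i)+\delta_i/2$;
\item every free $w\notin M_i$ satisfies $t(w)\ge\vf(w)$ or $t(w)=\hat t(w)$.
\end{enumerate}
Regularity is preserved when $\vf$ is decreased. In the rest of this subsection $\vf$ is always $\eps$-Lipschitz.

A \emph{descent} is a path in which every step leads to an older point. A step from a tied point $x$ is always \emph{aimed} at some older point $c$, which means that it leads to a point $b$ as in ($\Omega$2). We write $k$ and $s$ for the total lengths of the steps made from free and from tied points, respectively. Along a descent every member of $\Omega$ changes by at most $k+\eps s$.

In a \emph{$t$-descent}, a step from a free point $w$ is allowed only if $t(w)=\hat t(w)$, and it leads to a point attaining the minimum in the definition of $\hat t(w)$. If a $t$-descent goes from $c$ to $c'$ and its tied steps are aimed at $a$, then
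\begin{equation}\label{desc}
t(c)\ge t(c')+k-\eps s,\qquad d(c',a)+s\le d(c,a)+k.
\end{equation}
The first inequality holds however the steps are aimed. Running a $u_j$-descent from $c$ into $M_j$, aimed at the point of $M_j$ nearest to $c$, we obtain
\begin{equation}\label{ulow}
u_j(c)\ge-\eps d(c,M_j).
\end{equation}

\begin{lem}\label{one}
Let $t$ be $(i,\vf)$-regular, $i\le j$, $a\in M_j$, $\tau\ge0$ and $0\le R\le\infty$. If $t(c)\ge\vf(a)-\tau-(d(c,a)-R)_+$ for $c\in M_j$, then for every $c\in M$
\[t(c)\ge\vf(a)-\max\Big\{2\eps d(c,a)+\big(\tau-\tfrac12u_j(c)_+\big)_+,\ \tau+d(c,a)-R\Big\}.\]
\end{lem}

\begin{proof}
Run a $t$-descent from $c$, aimed at $a$, up to the first point $c'$ such that $c'\in M_j$ or $t(c')\ge\vf(c')$. This is possible by (R2). Now apply \eqref{desc}.

If $t(c')\ge\vf(c')$, then
\[t(c)\ge\vf(a)+k-\eps\big(d(c',a)+s\big)\ge\vf(a)-\eps d(c,a).\]
If $c'\in M_j$ and $d(c',a)>R$, then $t(c)\ge\vf(a)-\tau+R-d(c,a)$. In the remaining case $t(c)\ge\vf(a)-\tau+k-\eps s$. Here $u_j(c)_+\le k+\eps s$ and $s\le d(c,a)+k$, so $k-\eps s\ge\frac12u_j(c)_+-2\eps d(c,a)$.
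\end{proof}

The next lemma says that, for a suitable $i$, regular functions are almost above $\vf$ on a prescribed ball. It is essential that the error does not depend on the size of the system.

\begin{lem}\label{key}
For every $z\in M$ and $r\ge0$ there is $i$ such that, for every $\vf$ and every $(i,\vf)$-regular $t$,
\[t(c)\ge\vf(z)-r/1000-(d(c,z)-r)_+\quad\text{for all }c\in M.\]
\end{lem}

\begin{proof}
For $z\in M_m$ and $r\ge0$ write $g=(d(\cdot,z)-r)_+$ and $[t]=\min_{M_m}(t+g)$. For $r=0$ we have $[t]=t(z)$. We prove two statements by induction on $m$.
\begin{itemize}
\item[$(P_m)$] If $j\le m$ and $h=d(z,M_j)\ge100r$, then there is $i\le j$ such that $[t]\ge\vf(z)-50\eps h$ whenever $t$ is $(i,\vf)$-regular.
\item[$(Q_m)$] There is $i\le m$ such that $[t]\ge\vf(z)-r/1000$ whenever $t$ is $(i,\vf)$-regular.
\end{itemize}
The lemma is $(Q_n)$.

We check first that $(P_m)$ implies $(Q_m)$. For $r=0$ take $j=m$. For $r>0$ let $p_l$ be the oldest point with $d(p_l,z)<100r$. If $l\ge1$ and $d(z,M_{l-1})\le400r$, use $(P_m)$ with $j=l-1$. Otherwise $l=0$ or $\delta_l\ge300r$, and we take $i=l$. By (R1), Lemma \ref{one} applies with $j=l$, $a=p_l$, $\tau=0$ and $R=150r$. Since $d(\cdot,a)\le g+101r$, it gives $[t]\ge\vf(a)-202\eps r\ge\vf(z)-302\eps r$.

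Now we prove $(P_m)$. If $h=0$, then $r=0$ and we let $i$ be the index of $z$. So assume that $h>0$; then $j<m$. Choose $a\in M_j$ with $d(z,a)=h$, and put $u=u_j$, $\mu=[u]$. Note that $d(\cdot,a)\le g+2h$.

\medskip
\noindent{\sc Case 1.} $\mu\ge h/100$.

Let $i\le j$ be given by $(Q_j)$ for the point $a$ and the radius $3h$. Then Lemma \ref{one} applies with $R=3h$ and $\tau=3h/1000$. On $M_m$ we have $\tau\le(u+g)/2$, so the maximum in that lemma is at most $g+4\eps h$. Hence $[t]\ge\vf(z)-5\eps h$.

\medskip
\noindent{\sc Case 2.} $\mu<h/100$.

Let $c_0\in M_m$ satisfy $u(c_0)+g(c_0)=\mu$. By \eqref{ulow}, $g(c_0)\le0.02h$, so $d(c_0,z)\le0.03h$. Run a $u$-descent from $c_0$ into $M_j$, aimed at $a$. By \eqref{desc}, $k-\eps s\le0.01h$ and $s\le1.03h+k$. Hence $k\le0.02h$ and $s\le1.05h$.

The descent has length at least $0.97h$. Let $b^*$ be its first point at which the length travelled exceeds $h/4$. Then $b^*\in M_{m-1}$, $d(b^*,z)\le2h$ and
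\[d(b^*,a)\le1.03h+2\cdot0.02h-0.25h=0.82h.\]
Let $b=b^*$ if the step into $b^*$ was made from a free point, and let $b$ be the predecessor of $b^*$ otherwise. Then
\[d(b,z)\le0.3h,\qquad u(b)\le\mu+2\eps h,\]
and $|t(b)-t(b^*)|\le2\eps h$ for all $t\in\Omega$.

Let $i\le j$ be given by $(P_{m-1})$ for the point $b^*$, the radius $0$ and the same $j$. If $t$ is $(i,\vf)$-regular, then $t(b^*)\ge\vf(b^*)-41\eps h$, so $t(b)\ge\vf(z)-45\eps h$. It remains to prove the following.

\medskip
\noindent{\sc Claim.} $t(c)+g(c)\ge\min\{\vf(z),t(b)\}-4\eps h$ for every $c\in M_m$.

\medskip
We run a $u$-descent from $b$ and a $t$-descent from $c$ simultaneously. At each move the younger of the two current points makes a step, aimed at the other one if it is a tied step. We stop at points $b'$, $c'$ as soon as $b'=c'$, or $b',c'\in M_j$, or $t(c')\ge\vf(c')$.

Let $k_1,s_1$ and $k_2,s_2$ be the lengths for the two descents. From now on put $s=s_1+s_2$ and $v=g(c)+k_2-k_1$. By \eqref{ulow},
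\[-\eps(1.3h+k_1+s_1)\le u(b')\le u(b)-k_1+\eps s_1,\]
so $k_1\le0.02h+3\eps s$. Tied steps decrease the distance between the current points by their length, and $d(b,c)\le g(c)+0.31h$. Therefore
\begin{equation}\label{two}
d(b',c')+s\le d(b,c)+k_1+k_2\le v+0.35h+6\eps s.
\end{equation}
In particular, $s\le2v+h$. Next, $t(c)\ge t(c')+k_2-\eps s_2$ and $t(b')\ge t(b)-k_1-\eps s_1$. Hence
\begin{equation}\label{three}
t(c)+g(c)\ge t(b)+v-\eps s-d(b',c').
\end{equation}

If $b'=c'$, then
\[\mu\le u(c)+g(c)\le u(b)+v+\eps s\le\mu+3\eps h+(1+2\eps)v.\]
Thus $v\ge-3\eps h$ and $v-\eps s\ge-4\eps h$. The Claim follows from \eqref{three}.

If $b',c'\in M_j$, then $k_1+s_1\ge0.7h$, so $s\ge0.6h$. By \eqref{two},
\[v-\eps s-d(b',c')\ge(1-7\eps)s-0.35h>0,\]
and \eqref{three} applies again.

Finally, if $t(c')\ge\vf(c')$, then $t(c')\ge\vf(z)-\eps(r+g(c)+k_2+s_2)$. Consequently
\[t(c)+g(c)\ge\vf(z)+(1-\eps)(g(c)+k_2)-\eps r-2\eps s\ge\vf(z)-3\eps h,\]
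because $s\le2(g(c)+k_2)+h$.
\end{proof}

\subsection{Extending systems}
To a Kat\v etov function $f$ on $M$ we attach a \emph{centre} $z_f$. Start with $p_0$, inspect $p_1,\dots,p_n$ in order, and replace the current centre $z$ by $p_j$ whenever $f(p_j)<f(z)/2$. Then $f(z_f)\le2f(c)$ and $d(c,z_f)\le3f(c)$ for all $c\in M$. Put
\[e_f(c)=d(c,z_f)+3f(z_f),\qquad D(f,f')=d(z_f,z_{f'})+3f(z_f)+3f'(z_{f'}).\]
For every $c\in M$ we have
\begin{equation}\label{centre}
e_f(c)\le9f(c),\qquad D(f,f')\le e_f(c)+e_{f'}(c).
\end{equation}
A replacement moves the centre by at most $\frac32f(z)$ and lowers $3f(z)$ by at least that amount. So replacements do not increase $e_f$ or $D$.

A system is \emph{separating} if, for all $i,i'\le n$ and all Kat\v etov functions $f,f'$, there are $t\in\Omega$ and reals $\ell,\ell'$ with $\ell+\ell'\ge D(f,f')/C$ such that
\[t\text{ is }(i,\ell-\eps f)\text{-regular and }-t\text{ is }(i',\ell'-\eps f')\text{-regular}.\]
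The system $M=\{p_0\}$, $\Omega=\{0\}$ is separating by \eqref{centre}. Taking $f=d(\cdot,p_i)$ and $f'=d(\cdot,p_{i'})$, we see that in a separating system
\begin{equation}\label{norming}
d(b,c)/C\le\max_{t\in\Omega}|t(b)-t(c)|\le d(b,c)\qquad(b,c\in M).
\end{equation}

\begin{lem}\label{extend}
A separating system $(M,\Omega)$ can be enlarged by a point $y=p_{n+1}$ to a separating system in each of the following ways.
\begin{enumerate}[(a)]
\item The point $y$ is free, $d(y,\cdot)$ is any prescribed positive Kat\v etov function $f_0$, and the new family consists of all $1$-Lipschitz extensions of members of $\Omega$.
\item The point $y$ is tied, and each $t\in\Omega$ is extended by $t(y)=\xi(t)$. Here $\xi\in C(\Omega)$ is any prescribed function that satisfies $\xi(\theta t)=\theta\xi(t)$ for $|\theta|\le1$ and is not the evaluation at a point of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
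{\sc Step 1.} We define the metric in case (b). For a Kat\v etov function $f$ on $M$ and $i\le n$, let $R(i,f)$ be the maximum of
\[C(\ell-\xi(t))-3f(z_f)\]
over all pairs $(t,\ell)$ such that $t$ is $(i,\ell-\eps f)$-regular. It exists, since regularity is a closed condition and (R1) bounds $\ell$ from above. For $c\in M$ put
\[w(c)=\inf\{R(i,f):i\le n,\ z_f=c\}.\]
This is an infimum of a nonempty set, as $c$ is the centre of $d(\cdot,c)$. Since the system is separating and $\xi$ is odd, $w(c)+w(c')\ge d(c,c')$. We claim that
\begin{equation}\label{w}
\eps w(c)\ge\max_{t\in\Omega}|t(c)-\xi(t)|>0.
\end{equation}
Indeed, let $z_f=c$, let $t\in\Omega$ maximize $t(c)-\xi(t)$, and put $t'=\eps t/4$, $\ell=t'(c)+3f(c)/C$. For every $b\in M$,
\[t'(b)\ge t'(c)-\tfrac34\eps f(b)\ge\ell-\eps f(b).\]
As $t'$ is $\frac12$-Lipschitz, it is $(i,\ell-\eps f)$-regular for every $i$. So $R(i,f)\ge(t(c)-\xi(t))/\eps$, which proves \eqref{w}.

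Now define
\[d(y,c)=\min_{b\in M}\big(w(b)+d(b,c)\big).\]
This is a positive Kat\v etov function. If $b$ attains the minimum, then $d(y,b)=w(b)$, so \eqref{w} gives ($\Omega$2). Writing $\delta=d(y,M)$, we also get
\begin{equation}\label{slack}
|\xi(t)-t(c)|\le d(y,c)-\delta/2\qquad(t\in\Omega,\ c\in M).
\end{equation}
Conditions ($\Omega$1) and ($\Omega$3) are clearly preserved, so in both cases we obtain a system.

\medskip
{\sc Step 2.} Let $f'$ be a Kat\v etov function on $M$, let $i'\le n$, and write $e=d(y,z_{f'})+3f'(z_{f'})$, $\delta=d(y,M)$. We claim that there are $t\in\Omega$ and $\ell'$ such that $-t$ is $(i',\ell'-\eps f')$-regular on $M$, and the number $\alpha=e/C-\ell'$ satisfies
\[\hat t(y)\ge\alpha+\delta/2\ \text{ in case (a)},\qquad \xi(t)\ge\alpha\ \text{ in case (b)}.\]
In case (b) this follows from $d(y,z_{f'})\le R(i',f')$.

In case (a) choose $z\in M$ with $f_0(z)=\delta$, and let $i_0$ be given by Lemma \ref{key} for $z$ and $r=2\delta$. Apply the separating property to $(i_0,f_0)$ and $(i',f')$ to get $t,\ell_0,\ell'$. Since $D(f_0,f')\ge e$, we have $\ell_0\ge\alpha$. Moreover $f_0\ge\delta+(d(\cdot,z)-2\delta)_+$. So Lemma \ref{key} with $\vf=\ell_0-\eps f_0$ gives
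\[\hat t(y)\ge\ell_0-\eps\delta-\delta/500+\delta\ge\alpha+\delta/2.\]

\medskip
{\sc Step 3.} Let $f,f'$ be Kat\v etov functions on $M\cup\{y\}$, let $D=D(f,f')$, and let $i'\le i\le n+1$. If $i'=n+1$, take $t=0$, $\ell=\eps f(y)$, $\ell'=\eps f'(y)$ and use \eqref{centre}.

Otherwise we choose $t\in\Omega$ and $\ell,\ell'$ with $\ell+\ell'=D/C$ as follows, writing $\vf=\ell-\eps f$ and $\vf'=\ell'-\eps f'$.
\begin{itemize}
\item If $i\le n$, apply the separating property to $f|M$ and $f'|M$, and then decrease $\ell$. This is possible because $D\le D(f|M,f'|M)$.
\item If $i=n+1$, take $t$ and $\ell'$ from Step 2 for $f'|M$, and put $\ell=D/C-\ell'$. By \eqref{centre}, $D\le9f(y)+e$, so $\vf(y)\le\alpha$.
\end{itemize}

In case (b) the extension of $t$ is as required. Indeed, (R2) imposes nothing at $y$, and (R1) for $i=n+1$ follows from Step 2 and \eqref{slack}.

In case (a) the admissible values of $t(y)$ form an interval with right end $\hat t(y)$. Let $t(y)$ be the point of this interval nearest to $\vf(y)$. By \eqref{centre}, $\vf(y)\le-\vf'(y)$. Hence (R2) holds at $y$ both for $t,\vf$ and for $-t,\vf'$. If $i=n+1$, then $\hat t(y)\ge\vf(y)+\delta/2$ by Step 2, so (R1) holds as well.
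\end{proof}

\begin{proof}[Proof of Theorem \ref{urysohn}]
Start from $M=\{p_0\}$, $\Omega=\{0\}$ and apply Lemma \ref{extend} infinitely many times. We obtain a countable metric space $M_\infty$ and the inverse limit $\Omega_\infty\subseteq\er^{M_\infty}$ of the sets $\Omega$. All restriction maps between these sets are onto. By bookkeeping we arrange two things.
\begin{itemize}
\item For every $j$, a dense set of positive Kat\v etov functions $f$ on $M_j$ is realized by free points. At a later stage we use the extension $\min_{b\in M_j}(f(b)+d(b,\cdot))$.
\item For every function $x$ obtained from finitely many evaluations $t\mapsto t(p)$ by lattice operations and rational linear combinations, its odd part $\frac12(x(t)-x(-t))$ is eventually an evaluation.
\end{itemize}
By the first property, the completion of $M_\infty$ is $\U$. By \eqref{norming}, the evaluations give a bi-Lipschitz embedding of $M_\infty$ into the separable Banach space
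\[X=\{x\in C(\Omega_\infty):x(\theta t)=\theta x(t)\text{ for }t\in\Omega_\infty,\ |\theta|\le1\}.\]

By Kakutani's theorem \cite{Kak}, the closure of a linear sublattice of $C(\Omega_\infty)$ consists of all functions obeying every relation $x(t)=\theta x(t')$, $0\le\theta\le1$, that holds on the sublattice. For the sublattice generated by the evaluations such a relation means that $t=\theta t'$. So its closure contains $X$. By the second property, the image of $M_\infty$ is dense in $X$, and hence $\U\sim X$.

The space $X$ is a $G$-space, that is, a subspace of a space of continuous functions defined by relations of the form $x(t)=\theta x(t')$. By Benyamini's theorem \cite{Be}, every separable $G$-space is isomorphic to $C(S)$ for some metrizable compact $S$. Now \eqref{absorb} and Miljutin's theorem give
\[\U\sim\U\times C[0,1]\sim C(S)\oplus C[0,1]\cong C[0,1].\qedhere\]
\end{proof}

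\section{The Cantor cube}\label{cube}

\begin{thm}\label{cantor}
$C(2^{\omega_1})\oplus Z\sim Z$.
\end{thm}

Write $N=C(2^{\omega_1})$. Each $w\in\cH$ defines a continuous pseudometric on the cube,
\[\rho_w(x,y)=\sup\{w(\gamma):x(\gamma)\ne y(\gamma)\},\]
and $|\rho_w-\rho_{w'}|\le\|w-w'\|$. We first attach such a weight to every function. For $f\in N$ and $F\subseteq\omega_1$ put
\[\osc(f,F)=\sup\{|f(x)-f(y)|:x|F=y|F\},\]
\[\nu_f(\gamma)=\inf\{\osc(f,F):F\in\cL,\ \gamma\notin F\}.\]

\begin{lem}\label{nu}
The map $f\mapsto\nu_f$ is $2$-Lipschitz from $N$ to $\cH$, and
\[|f(x)-f(y)|\le2\rho_{\nu_f}(x,y)\qquad(x,y\in2^{\omega_1}).\]
\end{lem}

\begin{proof}
The Lipschitz estimate is clear. For $s>0$, the set $\{\nu_f\ge s\}$ is the intersection of the nonempty family $\{F\in\cL:\osc(f,F)<s\}$. So it is finite and, by section \ref{rho}, equals $F\cap F'$ for two members of that family. In a product space
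\[\osc(f,F\cap F')\le\osc(f,F)+\osc(f,F')<2s.\]
If $s>\rho_{\nu_f}(x,y)$, then $x$ and $y$ agree on $\{\nu_f\ge s\}$, and the inequality follows.
\end{proof}

For $H\in c_0(\omega_1)$ define $\ol H\in\cH$ by
\[\{\ol H>s\}=\cl\{H>s\}\qquad(s>0).\]
Then $\ol H\ge H$, and $H\mapsto\ol H$ is monotone and $1$-Lipschitz. Consider the sets
\begin{align*}
\cB&=\{H\in\cH:H\ge\ol H/2\},\\
R_1&=\{(f,H)\in N\times\cB:H\ge\nu_f\},\\
R_2&=\{(f,H)\in N\times\cB:|f(x)-f(y)|\le\rho_{\ol H}(x,y)\text{ for all }x,y\}.
\end{align*}
We shall see that $R_1$ is trivial over $N$, that $R_2$ is stably trivial over $\cB$, and that $R_1$ and $R_2$ are stably equivalent.

\begin{lem}\label{R1}
$\cB\sim\cH$ and $R_1\sim N\times\cH$.
\end{lem}

\begin{proof}
The map $H\mapsto\max(\nu_f,\ol H/2)$ is $\frac12$-Lipschitz, and it is Lipschitz in $f$. By the contraction principle,
\[(f,H)\mapsto\big(f,H-\max(\nu_f,\ol H/2)\big)\]
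is a bi-Lipschitz bijection of $N\times c_0(\omega_1)$. It maps $R_1$ onto $N\times\cH$. The first statement is the case $f=0$.
\end{proof}

\begin{lem}\label{R2}
$R_2\times\U\sim\cB\times\U$.
\end{lem}

\begin{proof}
We realize all the pseudometrics $\rho_w$ inside one separable space, using the almost disjoint branches $r_\gamma$ (cf.\ \cite{AL}, \cite{Kal}). For $w\in\cH$ and $\gamma<\omega_1$ let
\[m_k=\sup\big(\{0\}\cup\{w(\beta):\beta\ne\gamma,\ r_\beta|k=r_\gamma|k\}\big),\qquad m_{-1}=\infty.\]
Then $m_k$ decreases to $0$. Define $e^w_\gamma:2^{<\omega}\to\er$ to be zero off the branch $r_\gamma$, and put
\[e^w_\gamma(r_\gamma|k)=\min\big\{w(\gamma),\ 2(w(\gamma)-m_k),\ 4m_{k-1}-w(\gamma)\big\}_+.\]
This function has finite support and depends on $w$ in a $5$-Lipschitz way. Its norm is $w(\gamma)$, as one sees at the least $k$ with $m_k\le w(\gamma)/2$. It is nonzero only where $w(\gamma)>m_k$, so for a fixed $w$ the supports of the functions $e^w_\gamma$ are pairwise disjoint.

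Hence $\iota_w(x)=\sum_\gamma x(\gamma)e^w_\gamma$ defines a map $2^{\omega_1}\to c_0(2^{<\omega})$ such that
\[\|\iota_w(x)-\iota_w(y)\|=\rho_w(x,y),\qquad\|\iota_w(x)-\iota_{w'}(x)\|\le5\|w-w'\|.\]
The range $M_w$ of $\iota_w$ is compact, and $w\mapsto M_w$ is $5$-Lipschitz. The functions $f$ that are $1$-Lipschitz with respect to $\rho_w$ are exactly those of the form $g\circ\iota_w$, where $g:M_w\to\er$ is $1$-Lipschitz.

Let $f=g\circ\iota_w$ and $f'=g'\circ\iota_{w'}$, and let $\Delta$ be the Hausdorff distance between the graphs of $g$ and $g'$. Clearly $\Delta\le\|f-f'\|+5\|w-w'\|$. Conversely, for every $x$ there is $x'$ with $\|\iota_w(x)-\iota_{w'}(x')\|+|f(x)-f'(x')|\le\Delta$. Since
\[|f'(x')-f'(x)|\le\|\iota_{w'}(x')-\iota_w(x)\|+5\|w-w'\|,\]
we get $\|f-f'\|\le\Delta+5\|w-w'\|$.

Thus $R_2$ is bi-Lipschitz equivalent to the pullback of the map from Lemma \ref{graphs} along $\cB\ni H\mapsto M_{\ol H}$. Apply Proposition \ref{bundle}.
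\end{proof}

\begin{lem}\label{R12}
$R_1\times\U\sim R_2\times\U$.
\end{lem}

\begin{proof}
For $\psi\in\cG$ and $H\in\cB$ define, coordinatewise and with $0/0=0$,
\[\psi*H=H\cdot\psi(\ol H)/\ol H.\]
The function $(t_1,t_2,t_3)\mapsto t_1t_2/t_3$ is Lipschitz on the cone $0\le t_1,t_2\le2t_3$. So $\psi*H$ is jointly Lipschitz in $\psi$ and $H$. We claim that
\begin{equation}\label{equiv}
\ol{\psi*H}=\psi\circ\ol H.
\end{equation}
We have $\psi*H\le\psi\circ\ol H$, with equality wherever $H=\ol H$. So it is enough to check that, for $s>0$, the set $\{\ol H>s\}$ equals
\[A=\cl\{\gamma:H(\gamma)=\ol H(\gamma)>s\}.\]
If not, choose $\gamma\notin A$ with $H(\gamma)>s$ and $H(\gamma)$ as large as possible. Then $\ol H(\gamma)>H(\gamma)$, so $\gamma\in\cl\{H>H(\gamma)\}\subseteq A$, a contradiction.

By \eqref{equiv}, $\psi*H\in\cB$ and $\psi^{-1}*(\psi*H)=H$. Therefore the map $(f,H,\psi)\mapsto(f,\psi*H,\psi^{-1})$ is a bi-Lipschitz bijection between
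\begin{align*}
T_1&=\{(f,H,\psi)\in R_1\times\cG:(f,\psi*H)\in R_2\},\\
T_2&=\{(f,H,\psi)\in R_2\times\cG:(f,\psi*H)\in R_1\}.
\end{align*}
It remains to show that $T_i\times\U\sim R_i\times\U$ for $i=1,2$. In each case we present $T_i$ as a pullback of the map from Lemma \ref{scales} and use Proposition \ref{bundle}.

For $(f,H)\in R_1$ let $P_1(f,H)$ be the closure of the set
\[\big\{\big(\rho_{\ol H}(x,y),\,|f(x)-f(y)|\big):x,y\in2^{\omega_1}\big\}.\]
By Lemma \ref{nu} it lies in the cone $0\le s\le2t$, and $P_1$ is a Lipschitz map. By \eqref{equiv}, $(f,\psi*H)\in R_2$ if and only if $\psi(t)\ge s$ on $P_1(f,H)$.

Now let $(f,H)\in R_2$. If $s>\ol H(\gamma)$, then $F=\{\ol H>s\}$ belongs to $\cL$, omits $\gamma$, and satisfies $\osc(f,F)\le s$. Hence $\nu_f\le\ol H\le2H$. So the closure $P_2(f,H)$ of the set
\[\big\{\big(\ol H(\gamma),\,\nu_f(\gamma)\ol H(\gamma)/H(\gamma)\big):\gamma<\omega_1\big\}\]
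lies in the same cone, and $P_2$ is a Lipschitz map. Finally, $\psi*H\ge\nu_f$ if and only if $\psi(t)\ge s$ on $P_2(f,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
The last three lemmas give
\[N\times\cH\times\U\sim R_1\times\U\sim R_2\times\U\sim\cH\times\U.\]
Multiply by $c_0(\omega_1)$. By Lemma \ref{cone} and Theorem \ref{urysohn}, $\cH\times\U\times c_0(\omega_1)\sim Z$.
\end{proof}

\section{Lipschitz extension operators}\label{ext}

We say that a Banach space $X$ has \emph{property} (S) if there are a constant $L$ and a map $\pi:X\to X$ such that $\|\pi(x)-x\|\le L$ for all $x$, and $\pi$ has finite range on every ball of radius $1$. This is a form of the uniform Stone property, whose relation to embeddings into $c_0(\Gamma)$ is due to Pelant and Swift, see \cite{PHK} and \cite{Sw}. We need the following easy part of it.

\begin{lem}\label{coarse}
If $X$ embeds coarsely into $c_0(\Gamma)$, then $X$ has property (S).
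\end{lem}

\begin{proof}
Let $\Phi$ be a coarse embedding, and let $R>0$ be such that $\|\Phi x-\Phi y\|\le R$ whenever $\|x-y\|\le1$. Let $\Phi'(x)$ be obtained by rounding every coordinate of $\Phi(x)$ towards zero to a multiple of $2R$. Then $\Phi'$ has finite range on every ball of radius $1$, and its fibres have uniformly bounded diameters. Let $\pi$ send each fibre to one of its points.
\end{proof}

\begin{prp}\label{section}
Let $K$ be a closed subset of a compact space $P$. If $C(K)$ has property (S), then there is a Lipschitz map $E:C(K)\to C(P)$ with $(Ef)|K=f$. Consequently, $C(K)$ is a factor of $C(P)$.
\end{prp}

\begin{proof}
Put $\pi_k(g)=2^k\pi(2^{-k}g)$ for $k\in\mathbb Z$, and fix an extension $\tilde h\in C(P)$ of every $h\in C(K)$. For $f\in C(K)$ and $y,y'\in P$ let $\sigma_f(y,y')$ be the supremum of the numbers
\[\min\big\{|\tilde h(y)-\tilde h(y')|,\ 2^k-\|f-g\|\big\}_+,\]
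where $k\in\mathbb Z$, $g\in C(K)$, $\|g\|\ge2^{k+1}$ and $h=\pi_k(g)$. Clearly $|\sigma_f-\sigma_{f'}|\le\|f-f'\|$.

Only those $k$ with $2^k<\|f\|$ contribute to the supremum. For each of them finitely many functions $h$ occur, and their contribution is at most $2^k$. Hence $\sigma_f$ is a continuous pseudometric on $P$.

Let $A=4L+8$, and let $x,x'\in K$ satisfy $\Delta=|f(x)-f(x')|>0$. Choose $k$ with $A2^{k-1}\le\Delta<A2^k$. Then $\|f\|\ge2^{k+1}$, and $h=\pi_k(f)$ satisfies
\[|h(x)-h(x')|\ge\Delta-2L2^k\ge2^k.\]
Taking $g=f$, we get $\Delta\le A\sigma_f(x,x')$. Therefore the formula
\[Ef(y)=\min_{x\in K}\big(f(x)+A\sigma_f(x,y)\big)\]
defines a continuous extension of $f$, and $E$ is $(1+A)$-Lipschitz.

As in \cite{AL}, the map $(f,g)\mapsto Ef+g$ is a Lipschitz isomorphism of $C(K)\oplus\{g\in C(P):g|K=0\}$ onto $C(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Aharoni's theorem \cite{Ah}, $C[0,1]$ embeds bi-Lipschitzly into $c_0$. So $Z$ embeds into $c_0(\omega_1)$, and (i) implies (ii).

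Assume (ii) and embed $K$ into $[0,1]^{\omega_1}$. By Lemma \ref{coarse} and Proposition \ref{section}, $C(K)$ is a factor of $C([0,1]^{\omega_1})\cong C(2^{\omega_1})$. By Theorem \ref{cantor} it is a factor of $Z$, and Lemma \ref{decomp} gives (i).
\end{proof}

Note that this argument derives (i) from property (S) alone.

\section{Gul'ko compacta}\label{gulko}

Let $X$ be a weakly countably determined Banach space of density $\omega_1$. By \cite{FGM}, there are a linearly dense family $(e_\gamma)_{\gamma<\omega_1}$ in $X$ and sets $\Gamma_k\subseteq\omega_1$, $k\in\omega$, with the following property. For all $x^*\in X^*$, $\eta>0$ and $\gamma<\omega_1$ there is $k$ such that $\gamma\in\Gamma_k$ and the set $\{\beta\in\Gamma_k:|x^*(e_\beta)|>\eta\}$ is finite.

\begin{prp}\label{vasak}
Such a space $X$ has property (S).
\end{prp}

\begin{proof}
A \emph{code} is a triple $(n,F,v)$, where $F=F_n(\beta)$ for some $\beta$ and $v:F\to\mathbb Q$. For $T\subseteq F$ write $v_T=\sum_{\gamma\in T}v(\gamma)e_\gamma$. The vectors $v_F$ are dense in $X$.

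We colour the codes as follows. For each $T\subseteq F$ choose $x^*_T$ of norm one with $x^*_T(v_T)=\|v_T\|$, and put $\eta=(1+\sum_\gamma|v(\gamma)|)^{-1}$. For $\gamma\in F$ choose a finite nonempty $J_\gamma\subseteq\omega$ such that $\bigcap_{k\in J_\gamma}\Gamma_k$ contains $\gamma$ and contains only finitely many $\beta$ with $\max_T|x_T^*(e_\beta)|>\eta$. Let $E$ consist of $F$ and all these $\beta$. Choose $m$ so that the sequences $r_\beta|m$, $\beta\in E$, are distinct. The \emph{colour} of the code consists of $n$, $m$ and the list of triples $(v(\gamma),J_\gamma,r_\gamma|m)$, $\gamma\in F$, in increasing order of $\gamma$. There are countably many colours, and we order them in type $\omega$.

\medskip
\noindent{\sc Claim.} If $(n,F,v)$ and $(n,F',v')$ have the same colour and $G=F\cap F'$, then $v|G=v'|G$ and $\|v_F-v_G\|\le\|v_F-v'_{F'}\|+1$.

\medskip
Indeed, $G$ is an initial segment of both sets, so $v|G=v'|G$. Let $T=F\setminus G$ and $T'=F'\setminus G$. Take $\gamma'\in T'$, and let $\gamma\in F$ occupy the same position. Then $r_{\gamma'}|m=r_\gamma|m$ and $\gamma'\ne\gamma$, so $\gamma'\notin E$. Moreover, $\gamma'\in\bigcap_{k\in J_\gamma}\Gamma_k$. Thus $|x^*_T(e_{\gamma'})|\le\eta$, and hence $|x^*_T(v'_{T'})|\le1$. Applying $x^*_T$ to $v_F-v'_{F'}=v_T-v'_{T'}$, we get the Claim.

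\medskip
For $x\in X$ let $c(x)$ be the least colour of a code with $\|x-v_F\|\le1$, and fix such a code $(n,F,v)$; this ordering device goes back to \cite{Ah}. Let $G$ be the intersection of the sets $F'$ over all codes $(n,F',v')$ of colour $c(x)$ with $\|x-v'_{F'}\|\le2$. Put $\pi(x)=v_G$. These sets meet $F$ in initial segments, so $G=F\cap F'$ for one of them. By the Claim, $\|x-\pi(x)\|\le5$.

Let $B$ be a ball of radius $1/2$. A code with $v_F$ within $1/2$ of its centre bounds $c(x)$ for all $x\in B$, so only finitely many colours occur on $B$. For each of them pick one point of $B$ having that colour, and let $(n,F',v')$ be the code fixed for that point. If $x\in B$ has the same colour, then $\|x-v'_{F'}\|\le2$. So $\pi(x)=v'_G$ for some $G\subseteq F'$. Hence $\pi[B]$ is finite, and the map $x\mapsto2\pi(x/2)$ witnesses (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
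In every case $C(K)$ is a factor of $Z$. For the cubes this is Theorem \ref{cantor}. For Gul'ko compacta it follows from Proposition \ref{vasak} and the proof of Theorem \ref{general}. By Lemma \ref{decomp}, it remains to check that $C[0,1]$ and $c_0(\omega_1)$ are factors of $C(K)$.

A cube has an uncountable metrizable retract, so $C[0,1]$ is complemented in $C(K)$ by Miljutin's theorem. A cube also contains $A(\omega_1)$. So $C(A(\omega_1))\cong c_0(\omega_1)$ is a factor of $C(K)$ by Lemma \ref{coarse} and Proposition \ref{section}.

Let $K$ be a non-scattered Gul'ko compact space of weight $\omega_1$, embedded into $\Sigma([0,1]^{\omega_1})$. There is a continuous map of $K$ onto $[0,1]$, and it depends on countably many coordinates. These are contained in a countable set that is good for $K$, see \cite[section 8]{MPZ}. The corresponding retract of $K$ is metrizable and uncountable, so again $C[0,1]$ is complemented in $C(K)$.

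Finally, a nonmetrizable Gul'ko compact space is not ccc \cite{AN}, so $C(K)$ contains a copy of $c_0(\omega_1)$. When $K$ is Corson compact, every copy of $c_0(\Gamma)$ in $C(K)$ with $|\Gamma|<\aleph_\omega$ is complemented \cite{ACG}. This completes the proof.
\end{proof}

\section{Consequences and limitations}\label{final}

The isomorphisms in Theorem \ref{main} cannot in general be linear. The space $C(2^{\omega_1})$ is not weakly compactly generated, while $Z$ is. For an Eberlein example, let $B$ be the unit ball of $\ell_2(\omega_1)$ with the weak topology. Then $C(B)$ contains $\ell_2(\omega_1)$. On the other hand, a reflexive subspace of $Z$ meets $c_0(\omega_1)$ in a finite-dimensional space, so it is separated by countably many functionals and is separable.

\begin{cor}
For every Gul'ko compact space $K$ of weight at most $\omega_1$ there is a zero-dimensional $\omega$-Corson compact space $L$ such that $C(K)\sim C(L)$.
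\end{cor}

\begin{proof}
If $K$ is scattered, then $L=K$ works, see \cite[section 3]{MPZ}. Otherwise take $L=2^\omega$ if $K$ is metrizable, and the disjoint union of $2^\omega$ and $A(\omega_1)$ if it is not.
\end{proof}

The space $A(\omega_1)^\omega$ is Eberlein compact but not NY compact \cite[section 5]{MPZ}. So the class of NY compacta is not preserved by Lipschitz isomorphisms of the spaces $C(K)$, even within the class of Eberlein compacta.

\begin{rem}\label{limits}
The assumptions of Theorem \ref{main} cannot simply be omitted.
\begin{enumerate}[(a)]
\item A Lipschitz quotient of an Asplund space is Asplund \cite{BJL}. Hence $C(K)\not\sim Z$ for scattered $K$.
\item The space $C[0,\omega_1]$ does not embed uniformly into any $c_0(\Gamma)$ \cite{PHK}. So the theorem fails for the disjoint union of $[0,1]$ and the ordinal space $[0,\omega_1]$.
\item For $\kappa\ge\aleph_\omega$, the space $\ell_2(\kappa)$ does not embed uniformly into any $c_0(\Gamma)$, see \cite{HJS}. Thus, if $B$ is the weakly compact unit ball of $\ell_2(\kappa)$, then $C(B)\not\sim C[0,1]\oplus c_0(\kappa)$.
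\end{enumerate}
\end{rem}

We used the weight $\omega_1$ in two places: in the intersection property of $\cL$, and in the choice of the branches $r_\gamma$. The remaining cardinals are not covered by our argument.

\begin{prob}
Let $2\le n<\omega$, and let $K$ be a non-scattered Eberlein compact space of weight $\omega_n$. Is $C(K)$ Lipschitz isomorphic to $C[0,1]\oplus c_0(\omega_n)$?
\end{prob}

\begin{thebibliography}{KKM}

\bibitem[Ah]{Ah} I.\ Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J.\ Math.\ 19 (1974), 284--291.

\bibitem[AL]{AL} I.\ Aharoni and J.\ Lindenstrauss, \emph{Uniform equivalence between Banach spaces}, Bull.\ Amer.\ Math.\ Soc.\ 84 (1978), 281--283.

\bibitem[AA]{AA} S.\ Argyros and A.\ Arvanitakis, \emph{A characterization of regular averaging operators and its consequences}, Studia Math.\ 151 (2002), 207--226.

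\bibitem[ACG]{ACG} S.\ Argyros, J.\ Castillo, A.\ Granero, M.\ Jim\'enez and J.\ Moreno, \emph{Complementation and embeddings of $c_0(I)$ in Banach spaces}, Proc.\ London Math.\ Soc.\ 85 (2002), 742--768.

\bibitem[AN]{AN} S.\ Argyros and S.\ Negrepontis, \emph{On weakly $K$-countably determined spaces of continuous functions}, Proc.\ Amer.\ Math.\ Soc.\ 87 (1983), 731--736.

\bibitem[BJL]{BJL} S.\ Bates, W.B.\ Johnson, J.\ Lindenstrauss, D.\ Preiss and G.\ Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom.\ Funct.\ Anal.\ 9 (1999), 1092--1127.

\bibitem[BM]{BM} M.\ Bell and W.\ Marciszewski, \emph{On scattered Eberlein compact spaces}, Israel J.\ Math.\ 158 (2007), 217--224.

\bibitem[Be]{Be} Y.\ Benyamini, \emph{Separable $G$ spaces are isomorphic to $C(K)$ spaces}, Israel J.\ Math.\ 14 (1973), 287--293.

\bibitem[DGZ]{DGZ} R.\ Deville, G.\ Godefroy and V.\ Zizler, \emph{The three space problem for smooth partitions of unity and $C(K)$-spaces}, Math.\ Ann.\ 288 (1990), 613--625.

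\bibitem[FGM]{FGM} M.\ Fabian, G.\ Godefroy, V.\ Montesinos and V.\ Zizler, \emph{Inner characterizations of weakly compactly generated Banach spaces and their relatives}, J.\ Math.\ Anal.\ Appl.\ 297 (2004), 419--455.

\bibitem[GKL]{GKL} G.\ Godefroy, N.J.\ Kalton and G.\ Lancien, \emph{Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms}, Geom.\ Funct.\ Anal.\ 10 (2000), 798--820.

\bibitem[HJS]{HJS} P.\ H\'ajek, M.\ Johanis and Th.\ Schlumprecht, \emph{Remarks on the point character of Banach spaces and non-linear embeddings into $c_0(\Gamma)$}, arXiv:2401.00831.

\bibitem[Kak]{Kak} S.\ Kakutani, \emph{Concrete representation of abstract $(M)$-spaces}, Ann.\ of Math.\ 42 (1941), 994--1024.

\bibitem[Kal]{Kal} N.J.\ Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund.\ Math.\ 212 (2011), 53--69.

\bibitem[KKM]{KKM} M.\ Korpalski, P.\ Koszmider and W.\ Marciszewski, \emph{Counting spaces of functions on separable compact lines}, arXiv:2602.09143.

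\bibitem[Ko]{Ko} P.\ Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math.\ Ann.\ 330 (2004), 151--183.

\bibitem[MPZ]{MPZ} W.\ Marciszewski, G.\ Plebanek and K.\ Zakrzewski, \emph{Digging into the classes of $\kappa$-Corson compact spaces}, arXiv:2107.02513.

\bibitem[Me]{Me} J.\ Melleray, \emph{Some geometric and dynamical properties of the Urysohn space}, Topology Appl.\ 155 (2008), 1531--1560.

\bibitem[OA]{OA} OpenAI, \emph{Lipschitz equivalent separable Banach spaces need not be linearly isomorphic}, preprint, September 2026.

\bibitem[PHK]{PHK} J.\ Pelant, P.\ Holick\'y and O.\ Kalenda, \emph{$C(K)$ spaces which cannot be uniformly embedded into $c_0(\Gamma)$}, Fund.\ Math.\ 192 (2006), 245--254.

\bibitem[Pe]{Pe} A.\ Pe\l czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math.\ 58 (1968).

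\bibitem[Pi]{Pi} J.W.\ Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv.\ Appl.\ Probab.\ 7 (1975), 511--526.

\bibitem[Sw]{Sw} A.\ Swift, \emph{On coarse Lipschitz embeddability into $c_0(\kappa)$}, arXiv:1611.04623.

\bibitem[To]{To} S.\ Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math.\ 159 (1987), 261--294.

\bibitem[Tor]{Tor} H.\ Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund.\ Math.\ 86 (1974), 53--67.

\end{thebibliography}
\end{document}
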